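\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{corollary}[theorem]{\sc Corollary}
\newtheorem{problem}[theorem]{\sc Problem}
\newtheorem{definition}[theorem]{\sc Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Diff}{\operatorname{Diff}}

\begin{document}

\title[Differentiable loops on the three-sphere]
{There are no exotic differentiable loops\\ on the three-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of James, the three-sphere has twelve homotopy classes of multiplications.
We determine which of them contain a differentiable loop, that is, a multiplication all of whose
left and right translations are diffeomorphisms. Only two do: the class of the quaternionic
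product and the class of its opposite. To prove this, we associate to a loop a closed
$8$-dimensional submanifold of $S^4\times S^4\times S^4$ and compute its signature in two ways.
We deduce that the Hopf construction of any smooth quasigroup on $S^3$ is the quaternionic
Hopf bundle, and that only two of the $768$ classes of multiplications on $SO(3)$ contain a
smooth loop. For the seven-sphere, we obtain the analogous theorem under an additional assumption.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\noindent
In this paper, we decide which H-space structures on $S^3$ can be realized by a differentiable
multiplication with two-sided division. We also draw consequences for sphere bundles,
framings and $SO(3)$, and prove a partial result for~$S^7$.

\subsection{Around the classical multiplications on spheres}
A \emph{multiplication} on a pointed space is a continuous binary operation for which the base
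point is a two-sided unit. By Adams' theorem, the only spheres of positive dimension carrying
one are $S^1$, $S^3$ and~$S^7$. On the circle it is unique up to homotopy. On the other two
spheres it is not:

\begin{theorem}[James \cite{j57}]
Up to homotopy through multiplications, there are $12$ multiplications on $S^3$ and $120$
multiplications on~$S^7$.
\end{theorem}

We call a multiplication \emph{standard} if it is homotopic to $(x,y)\mapsto xy$ or to
$(x,y)\mapsto yx$, and \emph{exotic} otherwise. Here and below, juxtaposition denotes the product
of quaternions or octonions. Since the commutator map of $S^3$ generates
$\pi_6(S^3)\cong\Z/12\Z$, the twelve classes on $S^3$ are represented by
\begin{equation}\label{onesided}
(x,y)\longmapsto x^{\alpha}yx^{1-\alpha},\qquad \alpha=0,1,\dots,11.
\end{equation}
All left translations of \eqref{onesided} are isometries, so division on one side is possible in
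every class. Furthermore, Slifker \cite{s65} showed that eight of the classes have strictly
associative models, provided that $S^3$ may be replaced by a homotopy equivalent space.
What remains is to ask for division on both sides, on the sphere itself. Multiplications with
this property are called \emph{loops} (see \cite{hs90} for a survey). Loops occur, in particular,
as the multiplicative structures coordinatizing projective planes.

The closest earlier results that we know assume much more structure.
Buchanan \cite{b79} and Gluck, Warner and Yang \cite{gwy83} proved that the projective planes and
the sphere fibrations defined by real division algebras are topologically the classical ones.
Kramer \cite{k94} proved the corresponding statement for the point spaces of smooth projective
planes. In these settings, the multiplication is accompanied by a compatible addition.
We show that on $S^3$ the multiplication alone is enough.

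Using the signature theorem to restrict the Pontryagin class of a bundle over $S^4$ is an idea
of Milnor \cite{m56}. Milnor obtained a congruence. We obtain an equation, because our manifold
comes with an embedding of codimension four. For the group $S^1$, our construction would produce
the del Pezzo surface of degree six, i.e.\ the closure of $\{z_1z_2z_3=1\}$ in $(\mathbb{C}P^1)^3$.
Quaternionic analogues of toric varieties were studied by Scott~\cite{s95}.

\subsection{Topological preliminaries}
Throughout, $n\in\{4,8\}$ and $S:=S^{n-1}\subset\R^n$. Smooth means $C^\infty$. Homology and
cohomology have rational coefficients.

\subsubsection{Quasigroups and loops \cite{hs90}}
A \emph{smooth quasigroup} on a closed manifold $M$ is a smooth map $\mu\colon M\times M\to M$
such that $\mu(x,\cdot)$ and $\mu(\cdot,y)$ are diffeomorphisms for all $x$ and~$y$. It is a
\emph{smooth loop} if it has a two-sided unit. Replacing $C^\infty$ by $C^1$, we obtain
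\emph{differentiable} quasigroups and loops. The unit of a loop on $S$ or on $SO(3)$ is always
taken to be~$1$.

The graph of a smooth quasigroup on $S$,
\[
W:=\{(x_1,x_2,x_3)\in S\times S\times S\mid \mu(x_1,x_2)=x_3\},
\]
projects diffeomorphically onto each pair of coordinates. Hence, for $\{j,k,l\}=\{1,2,3\}$ with
$k<l$, there is a smooth family $\varphi_j\colon S\to\Diff(S)$ such that $W$ is given by
$x_l=\varphi_j(x_j)x_k$. The families $\varphi_1$ and $\varphi_2$ consist of the left and the right
translations, and $\varphi_3(z)$ sends $x$ to the solution $y$ of $\mu(x,y)=z$.

\subsubsection{Linearization \cite{h83}}
\begin{definition}
A smooth quasigroup on $S$ is \emph{linearizable} if each of the three maps
$\varphi_j\colon S\to\Diff(S)$ is homotopic to a map $A_j\colon S\to O(n)$.
\end{definition}
\noindent
No compatibility between the three homotopies is required. By smooth approximation, we can take
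the maps $A_j$ and the homotopies to be smooth in all variables.

\begin{theorem}[Hatcher \cite{h83}]\label{hatcher}
The inclusion $O(4)\to\Diff(S^3)$ is a homotopy equivalence.
\end{theorem}
\noindent
In particular, every smooth quasigroup on $S^3$ is linearizable.

\subsubsection{Clutching \cite{m56,s57}}
A map $A\colon S\to O(n)$ defines a real vector bundle $\xi(A)$ of rank $n$ over~$S^n$. Every map
$S\to SO(n)$ is homotopic to one of the maps
\[
f_{\alpha,\beta}(x)y:=x^\alpha yx^\beta,\qquad \alpha,\beta\in\Z.
\]
Identifying $H^n(S^n)$ with $\Q$, we have
\begin{equation}\label{milnor}
p_{n/4}\big(\xi(f_{\alpha,\beta})\big)=\pm\kappa_n(\alpha-\beta),
\qquad \kappa_4:=2,\quad\kappa_8:=6.
\end{equation}
Note also that the map $x\mapsto f_{\alpha,\beta}(x)1$ has degree $\alpha+\beta$.

\subsubsection{Characteristic classes \cite{ms74}}
An oriented vector bundle $\nu$ of rank $n$ satisfies $p_{n/2}(\nu)=e(\nu)^2$. The Euler class of
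the normal bundle of a closed oriented submanifold of a closed oriented manifold is the
restriction of the class dual to that submanifold. Finally, for a closed oriented smooth
manifold $X$, Hirzebruch's signature theorem gives
\begin{align}
45\,\sigma(X)&=(7p_2-p_1^2)[X] &&\text{if }\dim X=8,\label{L2}\\
14175\,\sigma(X)&=(381p_4-19p_2^2)[X] &&\text{if }\dim X=16\text{ and }H^4(X)=0.\label{L4}
\end{align}
These formulas also hold for $C^1$-manifolds, as the latter admit compatible smooth structures.

\section{The realization problem for the three-sphere}

\begin{problem}\label{problem}
Which homotopy classes of multiplications on a sphere contain a differentiable loop?
\end{problem}

For $S^3$, we give the complete answer:

\begin{theorem}\label{main}
Every differentiable loop on $S^3$ is standard. Thus exactly two of the twelve homotopy classes
of multiplications on $S^3$ contain a differentiable loop.
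\end{theorem}

\subsection{The signature obstruction}
We will deduce Theorem~\ref{main} from the following result, which holds for both values of~$n$.

\begin{theorem}\label{key}
For any linearizable smooth quasigroup on $S^{n-1}$, we have
\[
p_{n/4}\big(\xi(A_j)\big)=\pm\kappa_n,\qquad j=1,2,3.
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{key}]
We construct a subspace $X$ of $(S^n)^3$ and study it in three lemmas. The letters $j,k,l$ always
stand for a permutation of $1,2,3$.

View $S^n$ as $\R^n\cup\{\infty\}$, and write a point of the $j$-th factor as $e^{t_j}x_j$, where
$t_j\in\R$ and $x_j\in S$. The two \emph{poles} of this factor correspond to $t_j=\pm\infty$. Put
\begin{gather*}
\Pi:=\{t\in\R^3\mid t_1+t_2+t_3=0\},\qquad m(t):=\max_i|t_i|,\\
C_j:=\{t\in\Pi\mid |t_j|<m(t)/3\}.
\end{gather*}
On $C_j$, both $|t_k|$ and $|t_l|$ exceed $2m(t)/3$. Therefore, the three open cones $C_j$ are
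disjoint. Choose smooth functions $s_j\colon\Pi\to[0,1]$ such that:
\begin{enumerate}
\item the closed support of $s_j$ is contained in $C_j$;
\item $s_j(t)=1$ whenever $m(t)\geq1$ and $|t_j|\leq m(t)/4$;
\item the first derivatives of $s_j$ are bounded.
\end{enumerate}
To achieve (3), it suffices to take $s_j$ homogeneous of degree zero outside a compact set.

Let $\varphi_j^s$, $s\in[0,1]$, be a smooth homotopy from $\varphi_j^0=\varphi_j$ to
$\varphi_j^1=A_j$. For $k<l$, define $W_j^s\subset S\times S\times S$ by the equation
$x_l=\varphi_j^s(x_j)x_k$. Then $W_j^0=W$. Moreover, $W_j^s$ is the graph of a smooth function
of $(x_j,x_k)$, as well as of a smooth function of $(x_j,x_l)$, and both functions depend smoothly
on~$s$. It need not be a graph over $(x_k,x_l)$. Now set
\[
W(t):=\begin{cases}
W_j^{s_j(t)}&\text{if }t\in C_j,\\
W&\text{if }t\in\Pi\setminus(C_1\cup C_2\cup C_3),
\end{cases}
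\]
and
\[
X^\circ:=\big\{(e^{t_1}x_1,e^{t_2}x_2,e^{t_3}x_3)\;\big|\;t\in\Pi,\ (x_1,x_2,x_3)\in W(t)\big\}.
\]
This is a smooth submanifold and a closed subset of $(\R^n\setminus\{0\})^3$. The map
$t\colon X^\circ\to\Pi$ is a proper submersion with fibre $W(0)=W$, so Ehresmann's theorem yields
\begin{equation}\label{open}
X^\circ\cong\R^2\times S\times S.
\end{equation}
We define $X$ to be the closure of $X^\circ$ in $(S^n)^3$.

For $k\neq l$, consider the $n$-sphere
\[
E_{kl}:=\{t_k=-\infty,\ t_l=+\infty\}\subset(S^n)^3.
\]
It projects diffeomorphically onto the $j$-th factor. We call $j$ the \emph{type} of~$E_{kl}$.

\begin{lemma}\label{manifold}
The space $X$ is a closed connected orientable $C^1$-submanifold of $(S^n)^3$ of dimension $2n$,
and $X\setminus X^\circ$ is the union of the six spheres~$E_{kl}$. The normal bundle in $X$ of a
sphere of type $j$ has the clutching function $A_j$ or~$A_j^{-1}$.
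\end{lemma}

\begin{proof}
At a point of $X\setminus X^\circ$, some $t_i$ is infinite. As $t_1+t_2+t_3=0$ on $X^\circ$, both
$+\infty$ and $-\infty$ must occur, so the point lies on one of the six spheres. We now describe
$X$ near an arbitrary point $q$ of these spheres.

Suppose first that $t_j$ is finite at $q$, while $t_k=-\infty$ and $t_l=+\infty$. In the $k$-th and
the $l$-th factor, we use the smooth coordinates $a:=e^{t_k}x_k$ and $b:=e^{-t_l}x_l$.
Near $q$, the condition $t\in\Pi$ reads $|b|=e^{t_j}|a|$, and it implies $s_j(t)=1$ by~(2).
Therefore, $X^\circ$ is given there by $a\neq0$ and
\begin{equation}\label{edge}
b=e^{t_j}B(x_j)\,a,
\end{equation}
where $B=A_j$ if $k<l$, and $B=A_j^{-1}$ otherwise. The closure is the whole smooth
graph~\eqref{edge}.

Suppose next that all three $t_i$ are infinite at~$q$. Label the factors so that $t_k$ and $t_l$
have the same sign, and use the smooth coordinates
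\[
a:=e^{-|t_k|}x_k,\qquad a':=e^{-|t_l|}x_l,\qquad b:=e^{-|t_j|}x_j.
\]
Near $q$, the condition $t\in\Pi$ reads $|b|=|a||a'|$. It implies $|t_j|=m(t)$, whence $t\notin C_j$.
Thus $W(t)$ is one of $W$, $W_k^s$, $W_l^s$, so it is a graph $x_j=F(t,x_k,x_l)$.
The map $F$ is smooth, and its first derivatives are bounded due to~(3) and the compactness of
$[0,1]\times S\times S$. Consequently, $X^\circ$ is given near $q$ by $a\neq0$, $a'\neq0$ and
\begin{equation}\label{vertex}
b=G(a,a'):=|a||a'|\,F\Big(t,\frac{a}{|a|},\frac{a'}{|a'|}\Big),
\end{equation}
where $t$ is a linear function of $\log|a|$ and $\log|a'|$.

Extend $G$ by zero to the set where $a=0$ or $a'=0$. Near a point with $a\neq0$ and $a'=0$,
we have $s_k(t)=1$, so
\[
G(a,a')=|a|\,A_k(a/|a|)^{\pm1}a',
\]
which is smooth. The same holds with the roles of $a$ and $a'$ exchanged. Differentiating
\eqref{vertex}, we find a constant $K$ such that
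\[
\|\partial_aG\|\leq K|a'|,\qquad\|\partial_{a'}G\|\leq K|a|.
\]
By continuity, these estimates hold at all points other than the origin. At the origin, $G$ is
differentiable with derivative zero because $|G(a,a')|=|a||a'|$. Hence $G$ is of class~$C^1$, and
$X$ coincides near $q$ with its graph.

We have shown that $X$ is a closed $C^1$-submanifold containing the six spheres. By \eqref{open},
the dense open subset $X^\circ$ is connected and orientable. Its complement has codimension
$n\geq2$, so $X$ is connected and orientable as well.

Finally, consider $E_{kl}$. By \eqref{edge} and \eqref{vertex}, $X$ is a graph over the factors $j$
and $k$ near the points of $E_{kl}$ with $t_j<+\infty$. Likewise, it is a graph over the factors
$j$ and $l$ near the points with $t_j>-\infty$. Thus the $k$-th and the $l$-th coordinate trivialize
the normal bundle over these two parts of~$E_{kl}$. By \eqref{edge}, the transition function on
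the equator $t_j=0$ is~$B$.
\end{proof}

We arrange the six spheres in the cyclic order
\[
(D_1,\dots,D_6):=(E_{12},E_{13},E_{23},E_{21},E_{31},E_{32}),
\]
with indices taken modulo~$6$. Their types are $3,2,1,3,2,1$. Consecutive spheres meet in one
point, and all other pairs are disjoint. If $k$ is the type of $D_{i+2}$, then $D_i\cup D_{i+1}$
is the full preimage in $X$ of one of the poles of the $k$-th factor.

Let $u_j\in H^n(X)$ be the pullback of the orientation class of the $j$-th factor, so that $u_j^2=0$.
Since $W(t)=W$ for $t$ near $0$, a point with $t_j=t_k=0$ is a regular value of the projection of
$X$ onto the factors $j$ and $k$, and it has exactly one preimage. Hence $u_ju_k[X]=\pm1$.
Reversing the orientation of one factor changes two of these three signs, and reversing the
orientation of $X$ changes all three. Therefore, we can choose the orientations so that
\begin{equation}\label{normalize}
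u_1u_2[X]=u_2u_3[X]=u_3u_1[X]=1.
\end{equation}
We orient $D_i$ by its projection onto the factor of its type, and denote its class by
$d_i\in H_n(X)$. Then $u_j(d_i)$ equals $1$ if $D_i$ has type $j$, and equals $0$ otherwise.

\begin{lemma}\label{form}
The classes $d_1$, $d_3$, $d_5$ and $g:=d_1+d_2+d_3$ form an orthogonal basis of $H_n(X)$, and their
self-intersection numbers are $-1,-1,-1,1$, respectively. In particular, $\sigma(X)=-2$.
If $n=8$, then also $H^4(X)=H^{12}(X)=0$.
\end{lemma}

\begin{proof}
The space $D:=X\setminus X^\circ$ is homotopy equivalent to a wedge of a circle and six
$n$-spheres. By \eqref{open}, the compactly supported cohomology of $X^\circ$ is concentrated in the
degrees $2$, $n+1$ and $2n$, where it has dimensions $1$, $2$ and~$1$. The exact sequence of the pair
$(X,D)$ gives $H^{n-1}(X)=0$, and also $H^4(X)=0$ if $n=8$. By Poincar\'e duality,
$H^{n+1}(X)=0$, and also $H^{12}(X)=0$ if $n=8$. In the middle degree, the sequence thus becomes
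\[
0\longrightarrow H^n(X)\longrightarrow\Q^6\longrightarrow\Q^2\longrightarrow0.
\]
Hence $\dim H_n(X)=4$.

Let $k$ be the type of $D_{i+2}$. The Poincar\'e dual of $u_k$ is carried by the preimage of any
point of the $k$-th factor, so it is a linear combination of $d_i$ and~$d_{i+1}$. Evaluating the other
two classes $u_j$ and $u_l$ on it, we infer from \eqref{normalize} that
\begin{equation}\label{dual}
u_k\frown[X]=d_i+d_{i+1}.
\end{equation}
As $D_i$ and $D_{i+2}$ are disjoint, this gives, for every $i$,
\[
d_{i+1}\cdot d_{i+2}=(d_i+d_{i+1})\cdot d_{i+2}=u_k(d_{i+2})=1.
\]
Next, $(d_i+d_{i+1})\cdot d_i=u_k(d_i)=0$, so $d_i\cdot d_i=-1$. The spheres $D_1,D_3,D_5$ are
pairwise disjoint. Furthermore, $g\cdot d_1=g\cdot d_3=g\cdot d_5=0$ and $g\cdot g=g\cdot d_2=1$.
The four classes are therefore linearly independent, which ends the proof.
\end{proof}

Let $\nu$ be the normal bundle of $X$ in $(S^n)^3$, and put $p:=p_{n/4}(TX)$.

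\begin{lemma}\label{numbers}
There is a number $c$ such that $p_{n/4}(\xi(A_j))=\pm c$ for all $j$, and
\[
p^2[X]=-2c^2,\qquad e(\nu)^2[X]=6.
\]
\end{lemma}

\begin{proof}
By \eqref{normalize}, the class dual to $X$ in $(S^n)^3$ is the sum of the three orientation classes.
Hence $e(\nu)=u_1+u_2+u_3$, and $e(\nu)^2[X]=6$.

Fix $k$. For $j\neq k$, the support of $s_j$ is closed and does not contain $0$, so $m$ is bounded
away from zero on it. As $|t_k|>2m(t)/3$ on $C_j$, there is an $\varepsilon>0$ such that
$W(t)=W_k^{s_k(t)}$ whenever $|t_k|<\varepsilon$. Let $U$ be the subset $\{|t_k|<\varepsilon\}$ of the
$k$-th factor. Then the part of $X^\circ$ over $U$ is a graph over the factors $k$ and~$j$.
By the description \eqref{edge} of $X$ near the spheres of type $k$, this remains true at the poles
of the $j$-th factor. Thus the part of $X$ over $U$ projects diffeomorphically onto $U\times S^n$.

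It follows that the dual of $u_k$ is represented by an $n$-sphere with trivial normal bundle.
The restriction of $TX$ to this sphere is stably trivial, so \eqref{dual} implies
\[
p(d_i)+p(d_{i+1})=0\qquad\text{for all }i.
\]
Put $c:=p(d_1)$. Then $p$ takes the value $c$ on each of $d_1,d_3,d_5,g$, and Lemma~\ref{form} gives
\[
p^2[X]=-c^2-c^2-c^2+c^2=-2c^2.
\]
Finally, $TD_i$ is stably trivial, so $p(d_i)$ is the Pontryagin number of the normal bundle of
$D_i$ in~$X$. By Lemma~\ref{manifold}, this number is $\pm p_{n/4}(\xi(A_j))$, where $j$ is the
type of~$D_i$.
\end{proof}

It remains to apply the signature theorem. The bundle $TX\oplus\nu$ is stably trivial, so the total
Pontryagin classes of $TX$ and $\nu$ are mutually inverse. By Lemma~\ref{form}, their components lie
in the degrees $0$, $n$ and~$2n$. Hence $p_{n/4}(\nu)=-p$. Since $\nu$ has rank $n$, we also have
$p_{n/2}(\nu)=e(\nu)^2$. Therefore, by Lemma~\ref{numbers},
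\[
p_{n/2}(TX)[X]=\big(p^2-e(\nu)^2\big)[X]=-2c^2-6.
\]
For $n=4$, the formula \eqref{L2} now reads
\[
-90=7(-2c^2-6)+2c^2=-12c^2-42,
\]
so $c^2=4$. For $n=8$, the formula \eqref{L4} reads
\[
-28350=381(-2c^2-6)+38c^2=-724c^2-2286,
\]
so $c^2=36$. In both cases, $c=\pm\kappa_n$.
\end{proof}

\begin{corollary}\label{families}
Consider a linearizable smooth quasigroup on $S$, and let $j\in\{1,2,3\}$. After composing with a fixed
reflection if its members reverse the orientation, the family $\varphi_j$ is homotopic in
$\Diff(S)$ to $f_{\pm1,0}$ or to~$f_{0,\pm1}$. If all left and right translations preserve the
orientation, then $\varphi_1$ is homotopic to $f_{1,0}$ or to~$f_{0,1}$.
\end{corollary}

\begin{proof}
The family in question is homotopic to some $f_{\alpha,\beta}$. Since $W$ projects
diffeomorphically onto each pair of coordinates, the map $x\mapsto\varphi_j(x)1$ is a
diffeomorphism. Thus $\alpha+\beta=\pm1$. On the other hand, Theorem~\ref{key} and \eqref{milnor}
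give $\alpha-\beta=\pm1$. This proves the first claim. For the second, note that
$x\mapsto\varphi_1(x)1$ is a right translation, so $\alpha+\beta=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\mu$ be a differentiable loop on~$S^3$. Its translations are homotopic to the identity, so they
preserve the orientation. Take a smooth map $\mu'$ sufficiently $C^1$-close to~$\mu$. Then $\mu'$ is
homotopic to $\mu$, and its translations are orientation-preserving local diffeomorphisms of~$S^3$,
hence diffeomorphisms. Thus $\mu'$ is a smooth quasigroup, which is linearizable by
Theorem~\ref{hatcher}. Now Corollary~\ref{families} provides a homotopy $H_r$ from $\mu$ to
$(x,y)\mapsto xy$ or to $(x,y)\mapsto yx$. The formula
\begin{equation}\label{unital}
(x,y)\longmapsto x\,H_r(x,1)^{-1}\,H_r(x,y)\,H_r(1,y)^{-1}\,H_r(1,1)\,y
\end{equation}
turns it into a homotopy through multiplications with the same endpoints.

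Conversely, both standard classes contain a Lie group multiplication. They are distinct, being the
classes $\alpha=1$ and $\alpha=0$ in~\eqref{onesided}.
\end{proof}

\subsection{Sphere bundles, framings and the rotation group}
Milnor's $S^3$-bundles over $S^4$ with $\alpha+\beta=1$ form an infinite family, and all their total
spaces are homeomorphic to the join $S^3*S^3=S^7$ (see~\cite{m56}). Our first application shows that
only the classical one comes from a smooth quasigroup.

\begin{corollary}
For any smooth quasigroup $\mu$ on $S^3$, the Hopf construction
\[
S^3*S^3\longrightarrow\Sigma S^3=S^4,\qquad[x,y,r]\longmapsto[\mu(x,y),r],
\]
is a topological fibre bundle isomorphic to the quaternionic Hopf bundle by a map covering a
homeomorphism of~$S^4$.
\end{corollary}

\begin{proof}
The coordinates $x$ and $y$ trivialize this map over the two cones of the suspension, and the
transition function is~$\varphi_3$. By Theorem~\ref{hatcher} and Corollary~\ref{families}, we can replace
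$\varphi_3$ by $f_{\pm1,0}$ or~$f_{0,\pm1}$. Quaternionic conjugation in the base, in the fibre, or in
both, transforms these clutching functions into~$f_{1,0}$.
\end{proof}

Next, a smooth loop parallelizes its underlying manifold: one moves a basis of the tangent space
at the unit by the left translations. The homotopy classes of positively oriented framings of
$S^3$ are in bijection with $\pi_3(SO(3))\cong\Z$. Differentiating the homotopy of
Corollary~\ref{families} at the point $1$, we obtain:

\begin{corollary}
The framing of $S^3$ defined by a smooth loop is homotopic to a left-invariant or to a
right-invariant framing of the group of unit quaternions.
\end{corollary}

\begin{proof}
Let $\lambda_r$ be a smooth homotopy from $\varphi_1$ to $f_{1,0}$ or to~$f_{0,1}$. Compose
$\lambda_r(x)$ with the left multiplication by the quaternion $x\,(\lambda_r(x)1)^{-1}$. This does
not change the endpoints, and ensures that $\lambda_r(x)1=x$. The derivatives of the maps
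$\lambda_r(x)$ at $1$ now give a homotopy of framings.
\end{proof}

Finally, there are $768$ homotopy classes of multiplications on $SO(3)=\R P^3$ (see~\cite{n66}).
To treat them, we use the theorem of Bamler and Kleiner \cite{bk19} that the inclusion of the
isometry group of the round $\R P^3$ into $\Diff(\R P^3)$ is a homotopy equivalence. This theorem
is not needed elsewhere in the paper.

\begin{corollary}
Every smooth loop on $SO(3)$ is homotopic, through multiplications, to the group multiplication
or to its opposite.
\end{corollary}

\begin{proof}
By \cite{bk19}, the family of left translations is homotopic, through families of
diffeomorphisms, to a family of the form $y\mapsto a(x)yb(x)$, where $a,b\colon SO(3)\to SO(3)$.
Evaluating at $y=1$, we see that the pointwise product $ab$ is homotopic to the identity.

The loop lifts to a smooth loop on $S^3$. The homotopy lifts as well, and shows that the left
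translations of the lifted loop form a family homotopic to $f_{\deg a,\deg b}$. Here
$\deg a+\deg b=1$, and $\deg a-\deg b=\pm1$ by Theorem~\ref{hatcher}, Theorem~\ref{key}
and~\eqref{milnor}. Hence one of the maps $a$ and $b$ has degree zero.

A self-map of $\R P^3$ that is non-trivial on the fundamental group has odd degree, as one sees
from the cohomology ring modulo~$2$. Therefore, a self-map of degree zero lifts to a map
$\R P^3\to S^3$ of degree zero, which is null-homotopic by Hopf's theorem. Thus one of $a$ and $b$
is null-homotopic, and the other is homotopic to the identity. Applying \eqref{unital} completes
the proof.
\end{proof}

Note that differentiability enters the proof of Theorem~\ref{key} through the normal vector bundle
$\nu$ and the identity $p_{n/2}(\nu)=e(\nu)^2$. We do not know whether Theorem~\ref{main} holds for
loops that are merely continuous.

\section{The realization problem for the seven-sphere}
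\noindent
For $S^7$, we do not solve Problem~\ref{problem} in full. The inclusion $O(8)\to\Diff(S^7)$ is not a
homotopy equivalence, so we have no substitute for Theorem~\ref{hatcher}. However, this is the only
missing step, since Corollary~\ref{families} for $n=8$ yields:

\begin{theorem}
Every linearizable smooth loop on $S^7$ is homotopic, as a map $S^7\times S^7\to S^7$, to the
octonionic product or to its opposite.
\end{theorem}

\noindent
Consequently, if an exotic smooth loop on $S^7$ exists, then at least one of its three families
$\varphi_j\colon S^7\to\Diff(S^7)$ cannot be deformed into~$O(8)$.

\end{document}
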